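\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\p{\partial}
\def\bt{{\bf t}}
\def\bs{{\bf s}}
\def\cH{{\cal H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\res}{res}

\begin{document}

\title{Twisted elliptic solutions to the KP hierarchy and deformations of the elliptic Calogero-Moser model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study solutions of the KP hierarchy which are periodic in $x$ and invariant under a second shift of $x$ combined with a Galilean boost $\kappa$ and an arbitrary shift $\bs$ of the higher times. Elliptic solutions are the case $\kappa=0$, $\bs=0$. Working with formal series in the times and in $\bs$, we prove that such solutions are parametrized by the positions and velocities of $N$ poles, and that the motion of these poles in every time $t_m$ is Hamiltonian. The symplectic form and the Hamiltonians are given explicitly, and the generating function of the Hamiltonians is expressed through the tau-function. For $\kappa=0$ this is a Liouville integrable deformation of the elliptic Calogero-Moser model with infinitely many parameters. For $\kappa\neq0$ it is a hierarchy whose $t_2$-flow is the isomonodromic Calogero-Moser system, and we obtain its tau-function as an explicit series.
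\end{abstract}

\tableofcontents

\section{Introduction}

The link between singular solutions of soliton equations and integrable many-body systems goes back to Airault, McKean and Moser \cite{AMM77}, who related poles of solutions to the Korteweg-de Vries equation to Calogero-Moser particles confined to a special locus. For the Kadomtsev-Petviashvili (KP) equation no such confinement is needed \cite{Kr78,CC77}. The elliptic case is due to Krichever \cite{Kr80}: the poles $x_1,\ldots,x_N$ of a solution which is double-periodic in $x$ satisfy
\beq\label{cm}
\p_{t_2}^2x_j=4\sum_{k\neq j}\wp'(x_j-x_k).
\eeq

The KP hierarchy has infinitely many times $\bt=(t_1,t_2,\ldots)$, and one can ask how the poles move in each of them. This was answered for rational solutions by Shiota \cite{Shiota94} and for trigonometric ones in \cite{Haine07,Z19}. In the elliptic case the KP and Calogero-Moser flows were identified geometrically by Ben-Zvi and Nevins \cite{BZN}. Prokofev and Zabrodin \cite{PZ} found the Hamiltonian that belongs to each $t_m$: it is a coefficient in the expansion of a function $\lambda(z)$ on the spectral curve. The same was then done for the matrix KP and Toda hierarchies \cite{PZm,PZt}. In all these works on elliptic solutions the lattice of periods is fixed.

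Equations (\ref{cm}) also have a non-autonomous version, in which a period of $\wp$ plays the role of time. It describes isomonodromic deformations on a torus \cite{LO,Tak}, and it is solved by zeros of a gauge theory partition function \cite{BDGT,DDG}. As far as we know, it has not been realized as the pole dynamics of the KP hierarchy.

In this paper we extend the result of \cite{PZ} to solutions whose second period is replaced by a more general symmetry of the hierarchy. Fix $T,\kappa\in\mathbb C$ with $\re T>0$, and let $\bs=(0,s_2,s_3,\ldots)$. Put
\beq\label{boost}
(\bt^\kappa)_k=\sum_{m\geq k}\binom mk\kappa^{m-k}t_m,\qquad
\rho(\bt)=\bs+\bt^\kappa-\bt .
\eeq
The map $\bt\to\bt^\kappa$ is the Galilean boost. We call a tau-function {\it twisted elliptic} if
\beq\label{tw}
\tau(x+2\pi i,\bt)=\tau(x,\bt),\qquad
\tau(x+T,\bt^\kappa+\bs)=e^{\ell}\,\tau(x,\bt),
\eeq
where $\ell$ is an affine function of $x+t_1,t_2,t_3,\ldots$, and if its zeros at $\bt=\bs=0$ are simple and form $N$ classes modulo $\Lambda=2\pi i\mathbb Z+T\mathbb Z$. Choose one zero $x_j(\bt)$ in each class and put $p_j=\frac12\p_{t_2}x_j$. With the notation $D(z)=\sum_{k\geq1}\frac{z^{-k}}{k}\p_{t_k}$, the result is the following.

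\begin{theorem}\label{main}
In the class of formal series in $\bt$ and $\bs$ the following holds.

{\rm (a)} The initial values of $x_j$, distinct modulo $\Lambda$, and of $p_j$ can be prescribed arbitrarily. They determine the twisted elliptic tau-function up to the exponential of an affine function. It can be taken in the form
\beq\label{tau}
\tau=e^{B(\bt)}\prod_{j=1}^N\ \prod_{n<0}\bigl(1-e^{x_{j,n}(\bt)-x}\bigr)\prod_{n\geq0}\bigl(1-e^{x-x_{j,n}(\bt)}\bigr),\qquad x_{j,0}=x_j .
\eeq

{\rm (b)} The motion of the poles in all the times is Hamiltonian. It is directed along the kernel of the 2-form
\beq\label{PC}
\Theta-\sum_{m\geq1}d\cH_m\wedge dt_m\qquad\mbox{at }\ \rho=\rho(\bt).
\eeq
The functions $\cH_m$ and the closed 2-form $\Theta$ of the variables $(x_j,p_j,\rho)$ are given by {\rm (\ref{Hm})} and {\rm (\ref{Theta})}. The restriction of $\Theta$ to fixed $\rho$ is a symplectic form $\omega_\rho=\sum_jdp_j\wedge dx_j+O(\rho)$.

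{\rm (c)} Along the solution, the generating function of the $\cH_m$ is
\beq\label{gen}
\lambda(z):=-\frac Nz-\sum_{m\geq1}\frac{\cH_m}{z^{m+1}}
=\bigl(D(z)-D(z+\kappa)\bigr)B-D(z+\kappa)\,\ell .
\eeq

{\rm (d)} If $\kappa=0$, the system is autonomous and Liouville integrable for all $\bs$. If $\bs=0$ and $t_3=t_4=\ldots=0$, the $t_2$-flow is {\rm (\ref{cm})} with the periods $2\pi i$ and $T+2\kappa t_2$.
\end{theorem}

The case $\kappa=0$, $\bs=0$ is the theorem of \cite{PZ}, supplemented by its converse and by a trace formula for all the Hamiltonians. For $\kappa\neq0$ we also solve the hierarchy by an explicit series (Theorem \ref{series}). Convergence is proved only for that series.

A twisted solution is in general not elliptic in $x$, so the expansion in double-Bloch functions used in \cite{Kr80,PZ} is not available. We treat the poles as an infinite trigonometric Calogero-Moser chain with a twisted boundary condition. Writing $\wp$ as a sum over such a chain is classical. Our argument for the Hamiltonian property is a discrete variant of the one by which Bogoyavlenskii and Novikov \cite{BN} restrict commuting flows to stationary points of one of them. For $\kappa=0$ the outcome is a counterpart, in terms of poles, of the Krichever-Phong construction \cite{KPh} for finite-gap solutions, where Hamiltonians come from expanding one Abelian integral in terms of another.

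\section{The KP hierarchy}

A tau-function $\tau(x,\bt)$ depends on $x$ and $t_1$ through $x+t_1$ and satisfies the Hirota equations \cite{DJKM}. Each of them is a bilinear differential equation in finitely many variables. Hence they survive limits which are taken together with all derivatives. They are also invariant under multiplication of $\tau$ by the exponential of an affine function. The wave function is
$$
\psi(x,\bt,z)=e^{xz+\xi(\bt,z)}\,\frac{e^{-D(z)}\tau}{\tau},\qquad \xi(\bt,z)=\sum_{k\geq1}t_kz^k .
$$
The boost (\ref{boost}) is a shift of the spectral parameter:
\beq\label{Dshift}
\xi(\bt^\kappa,z)=\xi(\bt,z+\kappa)-\xi(\bt,\kappa),\qquad
D(z+\kappa)\bigl[f(\bt^\kappa+\bs)\bigr]=(D(z)f)(\bt^\kappa+\bs).
\eeq

We need two standard facts. The first is the soliton formula \cite{DJKM}. Let $u_a,v_a,c_a$ be finitely many numbers with $u_a\neq v_b$. Then
\beq\label{sol}
\tau=\sum_{C}\ \det_{a,b\in C}\Bigl(\frac{u_a-v_a}{u_a-v_b}\Bigr)\prod_{a\in C}c_a\,e^{x(u_a-v_a)+\xi(\bt,u_a)-\xi(\bt,v_a)}
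\eeq
is a tau-function, the sum being over all subsets $C$ of the indices. By Cauchy's formula the determinant is the product of the factors $\frac{(u_a-u_b)(v_a-v_b)}{(u_a-v_b)(v_a-u_b)}$ over the pairs $\{a,b\}\subset C$.

The second is the unfolded form of the hierarchy \cite[section 3.2]{NZ}. Put $w_k=\p_x\p_{t_k}\log\tau$. Every derivative $\p_{t_{k_1}}\ldots\p_{t_{k_n}}\log\tau$ with $n\geq2$ is a universal polynomial in the $\p_x^iw_k$, $i\geq0$. This polynomial has weight $k_1+\ldots+k_n$ if $\p_x^iw_k$ is given weight $i+k+1$. Thus the functions $w_k$ at $\bt=0$ determine $\log\tau$ up to an affine function. In particular,
\beq\label{unf}
\p_{t_2}\p_{t_{k-1}}\log\tau=\frac{2(k-1)}{k}\,w_k+\bigl(\mbox{a differential polynomial in }w_1,\ldots,w_{k-1}\bigr).
\eeq
The coefficient of $w_k$ is read off from the linear second order terms of the differential Fay identity, $(z_1-z_2)D(z_1)D(z_2)\log\tau=(D(z_2)-D(z_1))\p_x\log\tau+\ldots$

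\section{Twisted elliptic solutions}

From now on $\tau$ is a formal power series in $\bt$ and $\bs$ whose coefficients are entire functions of $x$. The coefficients of $\ell$ and the initial data $x_j(0),p_j(0)$ may be series in $\bs$. The substitution $\bt\to\bt^\kappa+\bs$ is well defined, because each monomial receives finitely many contributions. Near a simple zero of the constant term of $\tau$ we have
$$
\log\tau=\log(x-x_j(\bt))+(\mbox{a series with holomorphic coefficients}),
$$
which defines the series $x_j(\bt)$. Note that $\p_{t_1}x_j=-1$.

Let us prove the uniqueness in Theorem \ref{main}(a). Take two twisted elliptic tau-functions $\tau,\tilde\tau$ with the same initial data. In this section $w_k,\tilde w_k$, as well as $x_j$ and its derivatives, are taken at $\bt=0$. We have to show that $w_k=\tilde w_k$ for all $k$.

Suppose this fails. Let $r$ be the lowest degree in $\bs$ which occurs in one of the differences $w_k-\tilde w_k$, and let $k$ be the smallest index for which it occurs. Let $\delta(x)\not\equiv0$ be the coefficient of a monomial of degree $r$ in this difference. By the unfolded form, no derivative of order $\geq2$ of $\log(\tau/\tilde\tau)$ at $\bt=0$ has terms of degree less than $r$.

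Apply $\p_x\p_{t_k}$ to the logarithm of the second relation in (\ref{tw}) and put $\bt=0$:
$$
\sum_{l\leq k}\binom kl\kappa^{k-l}\,(\p_x\p_{t_l}\log\tau)(x+T,\bs)=w_k(x).
$$
Subtracting the same equality for $\tilde\tau$ and taking the terms of degree $r$, we get $\delta(x+T)=\delta(x)$. By the first relation in (\ref{tw}), $\delta$ is the derivative of a $2\pi i$-periodic meromorphic function. So $\delta$ is an elliptic function with zero mean, and we reach a contradiction once we show that it has no poles at the $N$ chosen zeros.

The principal part of $w_l$ at $x_j$ is $\p_{t_l}x_j/(x-x_j)^2$. It is therefore enough to check that $\p_{t_k}x_j$ and $\p_{t_k}\tilde x_j$ agree in degrees $\leq r$. For $k=1,2$ this holds by assumption. For $k\geq3$, multiply (\ref{unf}) by $x-x_j$ and take the residue:
$$
-\p_{t_2}x_j\,\p_{t_{k-1}}x_j=\frac{2(k-1)}k\,\p_{t_k}x_j+(\mbox{terms determined by }x_j\mbox{ and }w_1,\ldots,w_{k-1}).
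$$
The left hand side is determined by $x_j$, $w_2$ and $w_{k-1}$. Since $w_l$ and $\tilde w_l$ agree in degrees $\leq r$ for $l<k$, the claim follows.

\section{The Calogero-Moser chain}

We begin with finitely many particles $(x_a,p_a)$. Put
\beq\label{Lax}
L_{ab}=-\delta_{ab}p_a-(1-\delta_{ab})\varphi(x_a-x_b),\qquad \varphi(x)=\frac1{2\sinh(x/2)},
\eeq
$$
H_m=\tr F_m(L),\qquad F_m(z)=\int_{z-1/2}^{z+1/2}w^m\,dw .
$$
Let $V_m$ be the Hamiltonian vector field of $H_m$, so that $\iota_{V_m}\Omega=-dH_m$ for $\Omega=\sum_adp_a\wedge dx_a$. Since $F_m'=mF_{m-1}$, we have
\beq\label{vel}
V_mx_a=\p_{p_a}H_m=-mF_{m-1}(L)_{aa};\qquad V_1x_a=-1,\quad V_2x_a=2p_a .
\eeq
By the projection method \cite{KKS,OP}, the $H_m$ are in involution, and along their joint flow the $e^{x_a(\bt)}$ are the eigenvalues of $We^{-\sum t_mF_m'(L)}$, where $W={\rm diag}(e^{x_a})$ and $L$ are taken at $\bt=0$. It follows, as in \cite{Haine07,Z19}, that
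\beq\label{fintau}
\prod_a\bigl(1-e^{x_a(\bt)-x}\bigr)=\det\bigl(I-e^{-x}We^{-\sum t_mF_m'(L)}\bigr)
\eeq
is a tau-function. Indeed, $(L+I)W-WL$ is the rank one matrix $(e^{(x_a+x_b)/2})$. For generic $L$ with eigenvalues $k_a$, the matrix $W$ in the eigenbasis is thus $(k_a-k_b+1)^{-1}$ up to diagonal factors. The expansion of (\ref{fintau}) in principal minors is then (\ref{sol}) with $u_a=k_a-\frac12$, $v_a=k_a+\frac12$. The general case follows by continuity.

Now let $a=(j,n)$ run over $\{1,\ldots,N\}\times\mathbb Z$. The particles with a given $n=n(a)$ form the $n$-th {\it cell}. A {\it chain} is a collection $y=(x_a,p_a)$ of formal series whose constant term is
\beq\label{lat}
x_{j,n}=x_j+nT,\qquad p_{j,n}=p_j+n\kappa,
\eeq
with $x_j$ distinct modulo $\Lambda$, and each of whose other coefficients grows at most polynomially in $n$. All coefficients below are holomorphic in the parameters $x_j,p_j$, and all bounds are locally uniform in them.

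The Hamiltonians of a chain diverge, so we need a way to handle them. A {\it cluster sum} is a formal sum $f=\sum_Cf_C$ over finite sets $C$ of particles with the following properties. Each $f_C$ is a polynomial in $x_a,p_a,dx_a,dp_a$ and $\varphi^{(i)}(x_a-x_b)$ with $a,b\in C$. In each monomial the pairs $(a,b)$ of the $\varphi$-factors form a connected graph on $C$. The size of $C$, the degrees, the orders $i$ and the coefficients are bounded uniformly in $C$. Series in the formal variables and their differentials are treated coefficient by coefficient.

The $H_m$ and $\Omega$ are cluster sums. The operations $d$, $\iota_{V_m}$ and the Lie derivative $V_m$ act on cluster sums. Keeping only the clusters contained in a finite set gives the corresponding expression for a finite system, and $f_C$ is recovered from these expressions by inclusion-exclusion. Hence {\it an identity valid in all finite systems is valid for cluster sums}.

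We call $f$ {\it local} if, for some $n_0$, $f_C=0$ whenever $C$ lies entirely in the cells $n>n_0$ or entirely in the cells $n<-n_0$. The three operations preserve locality. Let $n_C$ be the largest $|n|$ in $C$ and let $d_C$ be the distance between the extreme cells of $C$. By connectedness and the decay of $\varphi$, each coefficient of $f_C$ evaluated on a chain is bounded by a polynomial in $n_C$ times $e^{-d_C\re T/2}$. For a local sum $n_C\leq d_C+n_0$. Therefore {\it local sums converge absolutely on chains}.

In particular, the coefficients of $\exp(\sum t_mV_m)x_a$ and $\exp(\sum t_mV_m)p_a$ converge and grow polynomially in $n(a)$, since all their clusters contain $a$. They define a flow $\Phi_\bt$ on chains. By dominated convergence it is the coefficientwise limit of the flows of the finite systems $|n|\leq M$. It satisfies $\Phi_\bt\Phi_{\bt'}=\Phi_{\bt+\bt'}$, and $f(\Phi_\bt y)=(\Phi_\bt^*f)(y)$ for local $f$, where $\Phi_\bt^*=\exp(\sum t_mV_m)$.

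Introduce the half-chain sums
$$
H_m^{(n)}=\sum_{n(a)\geq n}F_m(L)_{aa},\qquad
\Omega^{(n)}=\sum_{n(a)\geq n}dp_a\wedge dx_a,\qquad
X^{(n)}=\sum_{n(a)\geq n}x_a .
$$
They are not local, but their fluxes
\beq\label{flux}
J_{km}^{(n)}=V_kH_m^{(n)},\qquad \beta_k^{(n)}=\iota_{V_k}\Omega^{(n)}+dH_k^{(n)}
\eeq
are. Indeed, every cluster in (\ref{flux}) contains a particle with $n(a)\geq n$. If all its particles have this property, its term is the same as in $V_kH_m$ or in $\iota_{V_k}\Omega+dH_k$, and these vanish. By (\ref{vel}), $V_mX^{(n)}=-mH^{(n)}_{m-1}$, so $V_kV_mX^{(n)}$ is local as well.

Finally, define the shift of chains
$$
(Sy)_{j,n}=(x_{j,n+1}-T,\ p_{j,n+1}-\kappa).
$$
It is canonical, and apart from relabelling it replaces $L$ by $L+\kappa I$. Since $F_m(z+\kappa)=\sum_{k=0}^m\binom mk\kappa^{m-k}F_k(z)$ and $F_0=1$, we obtain
\beq\label{Scov}
S^*\Omega^{(0)}=\Omega^{(1)},\qquad
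S^*H_m^{(0)}=\sum_{k=0}^m\binom mk\kappa^{m-k}H_k^{(1)},\qquad
\Phi_\bt S=S\Phi_{\bt^\kappa}.
\eeq

\section{The tau-function}

Let $\rho=(\rho_1,\rho_2,\ldots)$ be formal parameters. The twisted boundary condition for a chain is
\beq\label{bc}
S\Phi_\rho\,y=y .
\eeq
Written out, it reads
$$
y_{j,n+1}-y_{j,n}=(T,\kappa)-(\Phi_\rho y-y)_{j,n+1}.
$$
The terms of a given positive degree on the right depend only on terms of $y$ of lower degree, and they grow polynomially in $n$. Summation over $n$ preserves polynomial growth. By induction on the degree, (\ref{bc}) has exactly one solution whose zeroth cell is a given $(x,p)=(x_j,p_j)_{j=1}^N$. We denote it by $Y(x,p;\rho)$. Its coefficients are polynomial in $p_j$ and $\kappa$.

Take the initial data from Theorem \ref{main}(a) and put $y=Y(x,p;\bs)$, $y(\bt)=\Phi_\bt y$. By (\ref{Scov}),
\beq\label{ytw}
y(\bt)=S\,y(\bt'),\qquad \bt':=\bt^\kappa+\bs=\bt+\rho(\bt).
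\eeq
Thus $y(\bt)$ satisfies (\ref{bc}) with $\rho=\rho(\bt)$, and by the uniqueness of $Y$
\beq\label{closed}
y(\bt)=Y\bigl(x(\bt),p(\bt);\rho(\bt)\bigr).
\eeq
So the zeroth cell obeys a closed system of ordinary differential equations in each time $t_m$. Its right hand side is the zeroth cell component of $V_m$ evaluated on (\ref{closed}).

Next we construct $\tau$. Let $\Pi(x;y)$ be the double product in (\ref{tau}). It converges coefficientwise and locally uniformly in $x$. For the finite system $|n|\leq M$, the tau-function (\ref{fintau}) equals the corresponding finite product multiplied by $\pm\exp\bigl(X^{(0)}(\bt)-N(M+1)x\bigr)$. Remove the affine part of this exponent. What is left has a limit $B(\bt)$ as $M\to\infty$, since its second derivatives are local:
\beq\label{B}
\p_{t_k}\p_{t_m}B=(V_kV_mX^{(0)})(y(\bt)),\qquad
\p_{t_m}B=m\bigl(H^{(0)}_{m-1}-\Phi_\bt^*H^{(0)}_{m-1}\bigr)(y).
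\eeq
Note that $\p_{t_1}B=0$. Hence $\tau=e^{B}\,\Pi(x;y(\bt))$ is a tau-function. It is $2\pi i$-periodic and has the prescribed zeros and velocities.

It remains to check the second relation in (\ref{tw}). Put $X=X^{(0)}-X^{(1)}=\sum_jx_{j,0}$. Comparing the factors, we find for any chain
$$
\Pi(x+T;y)=(-1)^Ne^{N(x+T)-X}\,\Pi(x;Sy).
$$
Together with (\ref{ytw}) this gives (\ref{tw}) with
\beq\label{ell}
\ell=N(x+T+\pi i)+(B-X)(\bt')-B(\bt).
\eeq
The matrix of second derivatives of $B-X$ at $\bt'$ is $(V_kV_mX^{(1)})(y(\bt'))$. That of $B$ at $\bt$ is $(V_kV_mX^{(0)})(Sy(\bt'))$. By (\ref{Scov}), the change of variables $\bt\to\bt'$ transforms the first into the second. So $\ell$ is affine, and Theorem \ref{main}(a) is proved.

\section{Dynamics of poles with respect to $t_2$}

Let $\bs=0$ and $t_3=t_4=\ldots=0$. Then $\rho(\bt)=(2\kappa t_2,0,0,\ldots)$. The flow $V_1$ is a common translation, so (\ref{closed}) is the lattice (\ref{lat}) with $T$ replaced by
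$$
T'=T+2\kappa t_2 .
$$
Put $U=\varphi^2$. Then $H_2=\sum_a(p_a^2+\frac1{12})-\sum_{a\neq b}U(x_a-x_b)$, and hence $\p_{t_2}^2x_a=4\sum_{b\neq a}U'(x_a-x_b)$. The sum $\sum_nU(x+nT')$ is an elliptic function with the same poles as $\wp(x\,|\,2\pi i,T')$, where we indicate the full periods. The two differ by a constant. The forces exerted on a particle by its own copies cancel because $U'$ is odd. We conclude that
\beq\label{iso}
\p_{t_2}^2x_j=4\sum_{k\neq j}\wp'(x_j-x_k\,|\,2\pi i,\,T+2\kappa t_2).
\eeq
This is the second statement of Theorem \ref{main}(d). For $\kappa\neq0$ one can take $T'$ as the time. Then (\ref{iso}) is the isomonodromic Calogero-Moser system of \cite{LO,Tak} with the coupling constant $\kappa^{-2}$.

\section{Dynamics in higher times}

On the extended space of pairs $(y,\bt)$ consider the vector fields $\nabla_k=\p_{t_k}+V_k$ and the closed forms
$$
\widehat\Omega^{(n)}=\Omega^{(n)}-\sum_{m\geq1}dH_m^{(n)}\wedge dt_m .
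$$
Their contractions are local, by (\ref{flux}):
\beq\label{gamma}
\gamma_k^{(n)}:=\iota_{\nabla_k}\widehat\Omega^{(n)}=\beta_k^{(n)}-\sum_{m\geq1}J_{km}^{(n)}dt_m .
\eeq

We now define the objects which enter (\ref{PC}). The Hamiltonians are
\beq\label{Hm}
\cH_m=H_m^{(0)}-\Phi_\rho^*H_m^{(1)}
=h_m-\sum_k\rho_k\int_0^1\Phi_{\nu\rho}^*J_{km}^{(1)}\,d\nu,\qquad
h_m=\sum_{n(a)=0}F_m(L)_{aa}.
\eeq
In particular, $\cH_0=N$. Let $\Psi_\nu(y,\rho)=(\Phi_{\nu\rho}y,\nu\rho)$, a map to the extended space. Its velocity with respect to $\nu$ is $\sum_k\rho_k\nabla_k$. The homotopy formula for the closed form $\widehat\Omega^{(1)}$ then gives
\beq\label{Theta}
\Theta:=\Omega^{(0)}-\Psi_1^*\widehat\Omega^{(1)}=d{\cal A},\qquad
{\cal A}=\sum_{j=1}^Np_j\,dx_j-\sum_k\rho_k\int_0^1\Psi_\nu^*\gamma_k^{(1)}\,d\nu .
\eeq
The final expressions in (\ref{Hm}) and (\ref{Theta}) are local, and in each order in $\rho$ the integrands are polynomial in $\nu$. We evaluate them on $y=Y(x,p;\rho)$ and keep the same notation for the resulting functions and forms of $(x,p,\rho)$. At fixed $\rho$ the form $\Theta$ is $\sum_jdp_j\wedge dx_j+O(\rho)$, so it is nondegenerate there.

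To prove (\ref{PC}), consider the map
$$
G(y,\bt)=(S\Phi_{\rho(\bt)}y,\ \bt).
$$
The last relation in (\ref{Scov}) shows that $G(\Phi_{\bt_1}y,\bt+\bt_1)=(\Phi_{\bt_1}S\Phi_{\rho(\bt)}y,\bt+\bt_1)$ for any set of times $\bt_1$. So $G$ commutes with all $\nabla_k$. The fixed points of $G$ are the pairs $(Y(x,p;\rho(\bt)),\bt)$. By (\ref{closed}), the $\nabla_k$ are tangent to this locus and describe the motion of the poles on it.

Let $\Phi^*$ denote the pull-back by $(y,\bt)\mapsto\Phi_{\rho(\bt)}y$. The first two relations in (\ref{Scov}) and the equality $d\bt^\kappa=d\bt+d\rho(\bt)$ give
$$
G^*\widehat\Omega^{(0)}=\Phi^*\Omega^{(1)}-\sum_kd\bigl(\Phi^*H_k^{(1)}\bigr)\wedge(dt_k+d\rho_k).
$$
Comparing with (\ref{Hm}) and (\ref{Theta}), we obtain the identity of cluster sums
$$
\widehat\Omega^{(0)}-G^*\widehat\Omega^{(0)}=\Theta-\sum_md\cH_m\wedge dt_m .
$$
Since $G$ commutes with $\nabla_k$, it follows that
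\beq\label{key}
\iota_{\nabla_k}\Bigl(\Theta-\sum_md\cH_m\wedge dt_m\Bigr)=\gamma_k^{(0)}-G^*\gamma_k^{(0)} .
\eeq
Both terms on the right are local, so each of them can be evaluated on chains separately. A form and its pull-back by $G$ have the same restriction to the fixed locus of $G$. Hence (\ref{key}) vanishes there, which proves Theorem \ref{main}(b).

Let us write these equations in coordinates. Let $Z_m$ be the velocity of $(x,p)$ in the time $t_m$, and let $\theta_k$ be the restriction of $\iota_{\p/\p\rho_k}\Theta$ to fixed $\rho$. With $d$ now acting on $(x,p)$ only, we have
\beq\label{eom}
\iota_{Z_m}\omega_\rho=-d\cH_m-\sum_{k=1}^{m-1}\binom mk\kappa^{m-k}\theta_k .
\eeq
This determines $Z_m$.

The equations can also be brought to canonical form by Moser's method. Write ${\cal A}$ at fixed $\rho$ as ${\cal A}_0+{\cal A}_1$ with ${\cal A}_0=\sum p_jdx_j$. The vector field $v_\nu$ defined by $\iota_{v_\nu}d({\cal A}_0+\nu{\cal A}_1)=-{\cal A}_1$ is $O(\rho)$. Its flow from $\nu=0$ to $\nu=1$ is therefore a formal change of variables $(Q,P)=(x,p)+O(\rho)$, after which ${\cal A}=\sum P_jdQ_j-\sum K_kd\rho_k$ up to an exact form, with some functions $K_k$. In these variables the $t_m$-flow is given by Hamilton's equations with the Hamiltonian $\cH_m+\sum_{k<m}\binom mk\kappa^{m-k}K_k$.

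We turn to the generating function. From (\ref{B}) and (\ref{vel}),
$$
\bigl(\p_{t_m}(B-X)\bigr)(\bt')=m\bigl(H_{m-1}^{(0)}-\Phi_{\bt'}^*H_{m-1}^{(1)}\bigr)(y).
$$
Subtract $\p_{t_m}B(\bt)$ and use $\bt'=\bt+\rho(\bt)$. The result is $m\cH_{m-1}$ evaluated on $y(\bt)$. Thus
$$
\lambda(z)=(D(z)B)(\bt)-\bigl(D(z)(B-X)\bigr)(\bt').
$$
By (\ref{ell}) and (\ref{Dshift}), the subtracted term equals $D(z+\kappa)(\ell+B)$. This proves (\ref{gen}).

Finally, let $\kappa=0$. Then $\rho=\bs$ is constant, and (\ref{eom}), (\ref{gen}) become
\beq\label{aut}
\iota_{Z_m}\omega_\bs=-d\cH_m,\qquad \lambda(z)=-D(z)\ell .
\eeq
Since $\ell$ is affine, $\lambda(z)$ does not depend on the times. So every $\cH_m$ is conserved by every flow, that is, the $\cH_m$ are in involution. At $\bs=0$ the function $\cH_m$ equals $\sum_j(-p_j)^m$ plus terms of lower degree in the momenta. Hence $\cH_1,\ldots,\cH_N$ are independent. This completes the proof of Theorem \ref{main}. Note that in this case $\lambda(z)$ is a Bloch exponent of the wave function:
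\beq\label{bloch}
\psi(x+2\pi i,\bt,z)=e^{2\pi iz}\psi(x,\bt,z),\qquad
\psi(x+T,\bt+\bs,z)=e^{Tz+\xi(\bs,z)+\lambda(z)}\psi(x,\bt,z).
\eeq

\section{Calculation of the Hamiltonians}

\paragraph{A trace formula.} Let $\rho_k=0$ for $k\geq2$. We have $\beta_1^{(n)}=0$ and $J^{(n)}_{1m}=0$, so $\Theta=\sum_jdp_j\wedge dx_j$ and $\cH_m=h_m$ there. The chain is a lattice with the period $T'=T+\rho_1$. Define the $N\times N$ matrix
$$
{\sf L}_{jk}(\mu)=-\delta_{jk}p_j-{\sum_{n\in\mathbb Z}}'\varphi(x_j-x_k+nT')\,e^{in\mu},
$$
where the prime omits the term $j=k$, $n=0$. For $j\neq k$ the series is a double-Bloch function of $x_j-x_k$ with one simple pole, so ${\sf L}$ is Krichever's Lax matrix up to a diagonal conjugation and a scalar term. The Fourier transform in $n$ takes the infinite matrix $L$ to the operator $i\kappa\p_\mu+{\sf L}(\mu)$, and the zeroth cell to constant vectors. Therefore
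\beq\label{trace}
\cH_m=\frac1{2\pi}\int_0^{2\pi}\tr\Bigl[F_m\bigl(i\kappa\p_\mu+{\sf L}(\mu)\bigr)\cdot I\Bigr]d\mu ,
\eeq
where the differential operator is applied to the unit matrix $I$. In particular,
$$
\cH_2=\sum_jp_j^2-{\sum_{j,k,n}}'U(x_j-x_k+nT')+\frac N{12}
$$
is the Hamiltonian of (\ref{iso}). The coefficient of $z^{-3}$ in (\ref{gen}) gives
\beq\label{isotau}
\cH_2=-\kappa\,\p_{t_2}B+{\rm const}.
\eeq
So for $\kappa\neq0$ the factor $e^B$ in (\ref{tau}) is the isomonodromic tau-function of (\ref{iso}), up to a factor depending only on $T'$ and an exponential. Formula (\ref{gen}) extends this property to all the times.

\paragraph{The elliptic case.} Let $\kappa=0$ and $\bs=0$. Then (\ref{trace}) gives all the Hamiltonians of the elliptic model in closed form. The product in (\ref{tau}) is proportional to
$$
\prod_j\sigma(x-x_j)\exp\Bigl(\frac{x-x_j}2-\frac{\eta(x-x_j)^2}{2\pi i}\Bigr),\qquad \eta=\zeta(\pi i),
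$$
with the Weierstrass functions $\sigma$, $\zeta$. This is the ansatz of \cite{PZ}, with the function $\alpha(z)$ of that paper equal to $\eta\lambda(z)/(\pi i)$, and (\ref{bloch}) gives the Bloch multipliers found there. Our sign convention is their $H_m=-\res_\infty z^m\lambda(z)$, where $\res_\infty z^{-1}=1$.

Any other $\alpha$ corresponds to another spectral parameter $\tilde z=z+O(z^{-1})$. Its $m$-th flow is the combination of the $Z_k$ with the coefficients of the polynomial part of $\tilde z^m$. By (\ref{aut}), the contraction of this flow with the symplectic form is $-\res_\infty\tilde z^m\lambda'(z)(dz)_\lambda$, where $(dz)_\lambda$ is the differential on the phase space at fixed $\lambda$. Adding a function of $\lambda$ to $z$ does not change $(dz)_\lambda$, and one recovers the Hamiltonian equations of \cite{PZ} for every $\alpha$.

\paragraph{The first autonomous deformation.} Let $\kappa=0$, and let only $s_2$ be nonzero. From (\ref{flux}),
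$$
\beta_2^{(1)}=\sum_{n(b)\leq0<n(a)}U'(x_a-x_b)(dx_a+dx_b).
$$
On the lattice (\ref{lat}) this becomes
$$
\beta_2^{(1)}=\sum_jb_j\,dx_j,\qquad b_j=\sum_{k}\sum_{n\neq0}nU'(x_j-x_k+nT),
$$
and $J_{22}^{(1)}=\iota_{V_2}\beta_2^{(1)}=2\sum_jp_jb_j$. The solution of (\ref{bc}) has $x_{j,n}=x_j+n(T-2s_2p_j)+O(s_2^2)$, which changes $h_2$ by $2s_2\sum_jp_jb_j$. This cancels the flux term in (\ref{Hm}). By (\ref{Theta}), the momenta conjugate to $x_j$ are, to first order, $P_j=p_j-s_2b_j$. In terms of them
\beq\label{def}
\cH_2=\sum_jP_j^2-{\sum_{j,k,n}}'U\Bigl(x_j-x_k+n\bigl(T-s_2(P_j+P_k)\bigr)\Bigr)+\frac N{12}+O(s_2^2).
\eeq
Thus each pair of particles interacts through an elliptic potential whose period depends on the momenta of the pair. Theorem \ref{main} supplies the higher corrections which keep this system integrable.

\section{Explicit solutions for $\kappa\neq0$}

If $\kappa\neq0$, the equation ${\bf r}^\kappa-{\bf r}=\bs$ can be solved for ${\bf r}$, and the shift of the times by ${\bf r}$ reduces (\ref{tw}) to the case $\bs=0$. So let $\bs=0$.

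Take parameters $k_j,\chi_j$, $j=1,\ldots,N$, and put $k_a=k_j-n\kappa$ for $a=(j,n)$. Assume that $k_a-k_b\neq0,\pm1$ for $a\neq b$. Define
$$
A_{ab}=\frac{(k_a-k_b)^2}{(k_a-k_b)^2-1},\qquad
E_a=x+\xi(\bt,k_a+\tfrac12)-\xi(\bt,k_a-\tfrac12),
$$
$$
c_a=e^{\chi_j+nT}\prod_{b\neq a,\ n(b)\geq0}A_{ab},\qquad
\varepsilon_a=\begin{cases}+1,&n<0,\\-1,&n\geq0.\end{cases}
$$
Since $A_{ab}-1=O((n(a)-n(b))^{-2})$, the products in $c_a$ converge, and they are bounded away from $0$ and $\infty$ uniformly in $a$. Consider the sum over all finite sets $C$ of indices
\beq\label{ser}
\tau=\sum_C\ \prod_{a\in C}\bigl(c_ae^{-E_a}\bigr)^{\varepsilon_a}\prod_{\{a,b\}\subset C}A_{ab}^{\varepsilon_a\varepsilon_b}.
\eeq

\begin{theorem}\label{series}
Every Taylor coefficient of {\rm (\ref{ser})} in $t_3,t_4,\ldots$ converges for all $x$ and $\re(T+2\kappa t_2)>0$. If $\kappa$ and $k_j$ are real, the series itself converges in this domain, with all derivatives, for any finite set of purely imaginary $t_3,t_4,\ldots$ Its sum is a KP tau-function which satisfies {\rm (\ref{tw})}. On a nonempty open set of parameters with $\re T$ large it is twisted elliptic, and the map $(k_j,\chi_j)\mapsto(x_j(0),p_j(0))$ is locally invertible.
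\end{theorem}

To prove this, note that the terms of (\ref{ser}) are those of (\ref{sol}) with $u_a=k_a-\varepsilon_a/2$, $v_a=k_a+\varepsilon_a/2$. The rows of the matrix $\bigl((u_a-v_b)^{-1}\bigr)$ have Euclidean norms bounded by a common constant $K$. By Hadamard's inequality the last product in (\ref{ser}) is at most $K^{|C|}$ in modulus. The series is therefore dominated by
$$
\prod_a\bigl(1+K|c_ae^{-E_a}|^{\varepsilon_a}\bigr).
$$
At $t_3=t_4=\ldots=0$ we have $|c_ae^{-E_a}|^{\varepsilon_a}=O(e^{-|n|\re(T+2\kappa t_2)})$. For real $k_a$, imaginary higher times do not change these moduli. Differentiation in the times only adds factors which are polynomial in the $n(a)$, $a\in C$. This proves convergence, and $\tau$ is a limit of the soliton tau-functions (\ref{sol}).

Periodicity in $x$ is clear. For the second relation in (\ref{tw}), let ${\cal I}_n$ be the union of the cells with numbers $\geq n$. To a set ${\cal I}$ which differs from ${\cal I}_0$ by finitely many elements assign the formal weight
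$$
{\sf w}({\cal I})=\prod_{a=(j,n)\in{\cal I}}e^{\chi_j+nT-E_a}\prod_{\{a,b\}\subset{\cal I}}A_{ab}.
$$
After the common factors are cancelled, the ratio of two such weights is an absolutely convergent product. With $C$ the symmetric difference of ${\cal I}$ and ${\cal I}_0$, formula (\ref{ser}) reads $\tau=\sum_{\cal I}{\sf w}({\cal I})/{\sf w}({\cal I}_0)$. By (\ref{Dshift}), $E_{j,n}(x+T,\bt^\kappa)=T+E_{j,n-1}(x,\bt)$, while $A_{ab}$ is invariant under a common shift of the cells. Hence
$$
\tau(x+T,\bt^\kappa)=\frac{{\sf w}({\cal I}_0)}{{\sf w}({\cal I}_{-1})}\,\tau(x,\bt)={\rm const}\cdot e^{\sum_jE_{j,-1}}\,\tau(x,\bt).
$$
This is (\ref{tw}) with $\ell=Nx+\ldots$ By the argument principle, $\tau(x,0)$ has $N$ zeros modulo $\Lambda$ unless it vanishes identically.

Now let $\re T\to\infty$. Only the subsets $C$ of the zeroth cell survive, and $\tau$ tends to a polynomial of degree $N$ in $e^x$. If $\re\chi_1\ll\ldots\ll\re\chi_N$, its $j$-th zero comes from the balance of the terms $C=\{1,\ldots,j-1\}$ and $C=\{1,\ldots,j\}$. At $t_1=t_3=t_4=\ldots=0$ this zero equals $\chi_j-2k_jt_2$ plus a function of $k_1,\ldots,k_N$, up to an error which tends to zero with its derivatives as the gaps between the $\re\chi_j$ grow. So for large gaps the zeros are simple and the map $(k,\chi)\mapsto(x,p)$ has nonzero Jacobian. Both properties persist for large finite $\re T$, and the theorem is proved.

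In particular, by (\ref{iso}), the zeros of (\ref{ser}) give a $2N$-parameter family of solutions of the isomonodromic system. At $t_3=t_4=\ldots=0$ the series is a sum over $N$-tuples of Maya diagrams of the same type as the dual partition function of the ${\cal N}=2^*$ gauge theory \cite{NO}. That the zeros of the latter solve (\ref{iso}), and that it factorizes into theta-functions and the isomonodromic tau-function, is due to Bonelli, Del Monte, Gavrylenko and Tanzini \cite{BDGT}, see also \cite{DDG}. The observation that sums over partitions are infinite-soliton tau-functions is due to Orlov \cite{Orlov}, and solitons with a fixed difference $u_a-v_a$ appear in a related matrix model in \cite{KKN}. What Theorems \ref{main} and \ref{series} add is the motion of the zeros in all the higher times, together with its Hamiltonian structure.

\medskip
\noindent
{\it Example} ($N=1$). Let $t_3=t_4=\ldots=0$ and $q=e^{-T-2\kappa t_2}$. Here $\cH_2={\rm const}-2\sum_{n\geq1}q^n/(1-q^n)^2$, and (\ref{isotau}) gives $B=\kappa^{-2}\sum_{n\geq1}\log(1-q^n)$ up to an affine function. By the Jacobi triple product, the $x$-independent part of (\ref{tau}) is then
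$$
\prod_{n\geq1}(1-q^n)^{\kappa^{-2}-1}=1+(1-\kappa^{-2})q+O(q^2).
$$
The term $C=\{(1,-1),(1,0)\}$ of (\ref{ser}) is indeed $(1-\kappa^{-2})q$. The product is the one in the hook length formula of \cite{NO}.

\begin{thebibliography}{99}

\bibitem{AMM77} H. Airault, H.P. McKean and J. Moser, {\it Rational and elliptic solutions of the Korteweg-de Vries equation and a related many-body problem}, Commun. Pure Appl. Math. {\bf 30} (1977) 95--148.

\bibitem{Kr78} I.M. Krichever, {\it Rational solutions of the Kadomtsev-Petviashvili equation and integrable systems of $N$ particles on a line}, Funct. Anal. Appl. {\bf 12} (1978) 59--61.

\bibitem{CC77} D.V. Chudnovsky and G.V. Chudnovsky, {\it Pole expansions of nonlinear partial differential equations}, Nuovo Cimento {\bf 40B} (1977) 339--353.

\bibitem{Kr80} I.M. Krichever, {\it Elliptic solutions of the Kadomtsev-Petviashvili equation and integrable systems of particles}, Funct. Anal. Appl. {\bf 14} (1980) 282--290.

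\bibitem{Shiota94} T. Shiota, {\it Calogero-Moser hierarchy and KP hierarchy}, J. Math. Phys. {\bf 35} (1994) 5844--5849.

\bibitem{Haine07} L. Haine, {\it KP trigonometric solitons and an adelic flag manifold}, SIGMA {\bf 3} (2007) 015.

\bibitem{Z19} A. Zabrodin, {\it KP hierarchy and trigonometric Calogero-Moser hierarchy}, arXiv:1906.09846.

\bibitem{BZN} D. Ben-Zvi and T. Nevins, {\it From solitons to many-body systems}, arXiv:math/0310490.

\bibitem{PZ} V. Prokofev and A. Zabrodin, {\it Elliptic solutions to the KP hierarchy and elliptic Calogero-Moser model}, arXiv:2102.03784.

\bibitem{PZm} V. Prokofev and A. Zabrodin, {\it Elliptic solutions to matrix KP hierarchy and spin generalization of elliptic Calogero-Moser model}, arXiv:2103.07357.

\bibitem{PZt} V. Prokofev and A. Zabrodin, {\it Elliptic solutions to Toda lattice hierarchy and elliptic Ruijsenaars-Schneider model}, arXiv:2103.00214.

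\bibitem{LO} A. Levin and M. Olshanetsky, {\it Hierarchies of isomonodromic deformations and Hitchin systems}, arXiv:hep-th/9709207.

\bibitem{Tak} K. Takasaki, {\it Elliptic Calogero-Moser systems and isomonodromic deformations}, arXiv:math/9905101.

\bibitem{BDGT} G. Bonelli, F. Del Monte, P. Gavrylenko and A. Tanzini, {\it Circular quiver gauge theories, isomonodromic deformations and $W_N$ fermions on the torus}, arXiv:1909.07990.

\bibitem{DDG} F. Del Monte, H. Desiraju and P. Gavrylenko, {\it Isomonodromic tau functions on a torus as Fredholm determinants, and charged partitions}, arXiv:2011.06292.

\bibitem{BN} O.I. Bogoyavlenskii and S.P. Novikov, {\it The relationship between Hamiltonian formalisms of stationary and nonstationary problems}, Funct. Anal. Appl. {\bf 10} (1976) 8--11.

\bibitem{KPh} I.M. Krichever and D.H. Phong, {\it On the integrable geometry of soliton equations and $N=2$ supersymmetric gauge theories}, J. Diff. Geom. {\bf 45} (1997) 349--389.

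\bibitem{DJKM} E. Date, M. Jimbo, M. Kashiwara and T. Miwa, {\it Transformation groups for soliton equations}, in: Nonlinear integrable systems -- classical theory and quantum theory, World Scientific, 1983, 39--119.

\bibitem{NZ} S. Natanzon and A. Zabrodin, {\it Formal solution to the KP hierarchy}, arXiv:1509.04472.

\bibitem{KKS} D. Kazhdan, B. Kostant and S. Sternberg, {\it Hamiltonian group actions and dynamical systems of Calogero type}, Commun. Pure Appl. Math. {\bf 31} (1978) 481--507.

\bibitem{OP} M.A. Olshanetsky and A.M. Perelomov, {\it Classical integrable finite-dimensional systems related to Lie algebras}, Phys. Rep. {\bf 71} (1981) 313--400.

\bibitem{NO} N. Nekrasov and A. Okounkov, {\it Seiberg-Witten theory and random partitions}, arXiv:hep-th/0306238.

\bibitem{Orlov} A.Yu. Orlov, {\it Hypergeometric tau functions $\tau({\bf t},T,{\bf t}^*)$ as $\infty$-soliton tau function in $T$ variables}, arXiv:nlin/0305001.

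\bibitem{KKN} V. Kazakov, I. Kostov and N. Nekrasov, {\it D-particles, matrix integrals and KP hierarchy}, arXiv:hep-th/9810035.

\end{thebibliography}

\end{document}
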